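\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{Gamma envelopes for tails and a sharp Gr\"unbaum inequality\\
for Gaussian quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smallest probability with which a Gaussian quadratic form of
arbitrary signature can exceed its mean. Let $G\sim N(0,I_n)$ and
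$g\sim N(0,1)$. We prove that every nonconstant real polynomial $f$ of degree
at most two satisfies
\[
 \PP\bigl(f(G)>\E f(G)\bigr)\ge\PP(g^2>1)=0.3173\ldots,
\]
and we find all cases of equality. For indefinite forms, the constant
previously obtained from fourth moments is about $0.03$. The inequality
extends to a sharp lower bound for the whole upper tail in terms of the largest
eigenvalue. We also prove its counterpart for every Dirichlet distribution,
which gives the sharp constant for quadratic forms on the sphere in each
dimension. The proofs write a tail probability as an average of angles, and
compare each angle with that of a Gamma variable or of a difference of two
Gamma variables.
\end{abstract}

\section{Introduction}

A Gaussian quadratic form is in general skewed, so it need not exceed its mean
with probability one half. We consider the problem of finding the largest
constant $c$ such that
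\begin{equation}\label{eq:problem}
 \PP\bigl(G^\T MG\ge\tr M\bigr)\ge c
\end{equation}
for every dimension $n$ and every real symmetric $n\times n$ matrix $M$.
Estimates of this kind control the success probability of randomized rounding
for indefinite quadratic programs. Ben-Tal, Nemirovski, and Roos~\cite{BNR}
conjectured a dimension-free bound for vectors of random signs, with a constant
$1/4$ that turned out to be too large~\cite{Yuan}. He, Luo, Nie, and
Zhang~\cite{HLNZ} proved dimension-free bounds both for signs and for Gaussian
vectors, and obtained \eqref{eq:problem} with $c=3/100$. Their argument uses
the fourth moment. In its optimal form, this method gives
$(2\sqrt3-3)/15=0.0309\ldots$ for kurtosis at most $15$; see
\cite{Veraar,HZZ}. We know of no better published constant for general $M$,
whereas a matrix of rank one shows that $c\le0.3173\ldots$. We prove that the
latter value is the answer.

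Two neighbouring cases are well understood. For positive semidefinite forms of
fixed trace, extremal values of the distribution function were studied by
Bakirov~\cite{Bakirov} and by Sz\'ekely and Bakirov~\cite{SzekelyBakirov}, and
we claim no novelty for \eqref{eq:problem} when $M$ is semidefinite. For
Hermitian forms in complex Gaussian variables, the squares are replaced by
exponential variables. These are log-concave, so the sharp constant $1/e$
follows from Gr\"unbaum's inequality for half-spaces through the
barycenter~\cite{Grunbaum,LovaszVempala}. The square of a real Gaussian
variable is not log-concave, and its constant is smaller than $1/e$. Our
results give the sharp Gr\"unbaum inequality for Gamma and Dirichlet laws of
all shapes, including those outside the log-concave range.

The proof has parallels with Pang's work on moments of Gaussian quadratic
forms~\cite{Pang}. Pang replaces the spectrum by two points while keeping three
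moments fixed, and obtains the sign of the error from a chord inequality. The
resulting Gamma differences are then compared by using the phase of a Fourier
integral as the variable of integration. That comparison requires a test
function with convex second derivative, so it does not apply to a probability.
Our proof has two analogous steps, in the opposite order. We first use the
exponent of the inversion integral as a variable, which turns the probability
into a positive average of angles. We then construct a Gamma envelope
separately for each value of this variable. In the Dirichlet case the envelope
is again a Gamma difference, and the three matched moments are those of $1$,
$\psi$, and $\log\sin\psi$, where $\psi$ is an angle attached to each
coefficient. The sign of the error follows from the classical interpolation
argument for Chebyshev systems~\cite{KarlinStudden}.

Contours on which an inversion integrand has constant phase are also classical.
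They underlie Zolotarev's formula for stable laws~\cite{Zolotarev}, and
Tang~\cite{Tang} compared such contours to bound the density of a weighted sum
of exponential variables at its mean. To construct the contours we use a
conformal mapping lemma of Biane~\cite{Biane}. The passage from an analytic
function to its boundary argument is the one used in the Markov--Krein
correspondence~\cite{Kerov}.

In what follows, $G\sim N(0,I_n)$ and $g\sim N(0,1)$. Given positive numbers
$\alpha_1,\ldots,\alpha_n$, we write $\Gamma_1,\ldots,\Gamma_n$ for independent
Gamma variables with these shapes and rate one. The vector with coordinates
$D_i=\Gamma_i/\sum_j\Gamma_j$ has the Dirichlet distribution with parameters
$\alpha_1,\ldots,\alpha_n$.

\begin{theorem}\label{thm:main}
Let $f(y)=y^\T My+q^\T y+f(0)$ be a nonconstant polynomial on $\R^n$, with $M$
real symmetric. Let $\lambda$ be the maximum of zero and the largest eigenvalue
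of $M$. Then, for every $t\ge0$,
\begin{equation}\label{eq:main}
 \PP\bigl(f(G)>\E f(G)+\lambda t\bigr)\ge\PP(g^2>1+t).
\end{equation}
For each $t\ge0$, equality holds exactly when $q=0$ and $M$ is positive
semidefinite of rank one. In particular,
\begin{equation}\label{eq:two-sided}
 \PP(g^2>1)\le\PP\bigl(f(G)>\E f(G)\bigr)\le\PP(g^2<1),
\end{equation}
and the best constant in \eqref{eq:problem} is $\PP(g^2>1)$.
\end{theorem}

\begin{theorem}\label{thm:dirichlet}
Let $d_1,\ldots,d_n$ be real numbers, not all equal, with $d_1=\max_id_i$. Put
$\mu=\E\sum_id_iD_i$ and $p=\E D_1$. Then, for every $0\le s<1$,
\[
 \PP\Bigl(\sum_{i=1}^nd_iD_i>\mu+s(d_1-\mu)\Bigr)
 \ge\PP\bigl(D_1>p+s(1-p)\bigr).
\]
Equality holds exactly when $d_2=\cdots=d_n$.
\end{theorem}

If $U$ is uniform on the sphere $S^{n-1}$, then $(U_1^2,\ldots,U_n^2)$ is
Dirichlet with all parameters equal to $1/2$. Theorem~\ref{thm:dirichlet}
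therefore gives
\[
 \PP(U^\T MU>0)\ge\PP(U_1^2>1/n)
\]
for every nonzero symmetric $M$ of trace zero. Thus, among spherical harmonics
of degree two, the zonal harmonic $nU_1^2-1$ has the smallest positivity set.
We do not treat levels below the mean, or the problem for random signs.

Section~\ref{sec:angle} establishes the angular formula for tail
probabilities. Section~\ref{sec:envelope} constructs the two envelopes at a
fixed angle. Section~\ref{sec:scalar} shows that their parameters are monotone
in the angle and deduces Theorems~\ref{thm:main} and~\ref{thm:dirichlet}.

\section{Angular representation}\label{sec:angle}

Let $\alpha_i>0$, $a_i\in\R$, and $c_i\ge0$ for $1\le i\le n$, and assume that
at least one of the numbers $a_i,c_i$ is nonzero. We call a real random
variable $Y$ \emph{admissible}, with these parameters, if
$\E\exp(zY)=\exp K(z)$ for real $z$ near zero, where
\begin{equation}\label{eq:K}
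 K(z)=\sum_{i=1}^n\left[\alpha_i\bigl(-a_iz-\log(1-a_iz)\bigr)
       +\frac{c_iz^2}{1-a_iz}\right].
\end{equation}
With the principal logarithm, this formula also defines $K$ off the real axis.
The variable $\sum_ia_i(\Gamma_i-\alpha_i)$ is admissible with $c_i=0$.

The polynomials in Theorem~\ref{thm:main} give a second example. After a
rotation, $f(G)-\E f(G)=\sum_i[\lambda_i(g_i^2-1)+q_ig_i]$, where the
$\lambda_i$ are the eigenvalues of $M$ and the $g_i$ are independent standard
Gaussian variables. Completing the square shows that this variable is
admissible with
\begin{equation}\label{eq:gaussian-parameters}
 \alpha_i=\tfrac12,\qquad a_i=2\lambda_i,\qquad c_i=\tfrac12q_i^2.
\end{equation}

Let $I_i$ be the segment with endpoints $0$ and $a_i$, and let $[a_-,a_+]$ be
the union of these segments. Define a finite nonzero measure on $[a_-,a_+]$ by
\[
 \rho(\mathrm ds)=\sum_{i=1}^n
 \bigl[\alpha_i|s|\mathbf1_{I_i}(s)\dd s+c_i\delta_{a_i}(\mathrm ds)\bigr].
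\]
Since $-az-\log(1-az)=z^2\int_0^as(1-sz)^{-1}\dd s$, we have
\begin{equation}\label{eq:K-rho}
 K(z)=\int\frac{z^2}{1-sz}\,\rho(\mathrm ds).
\end{equation}
Moreover,
\begin{equation}\label{eq:divergence}
 \int\frac{\rho(\mathrm ds)}{(u-s)^2}=\infty
 \qquad\text{for every }u\in[a_-,a_+].
\end{equation}
Indeed, if some $a_i$ is nonzero, then every such $u$ lies in a nondegenerate
segment $I_i$, over which $|s|(u-s)^{-2}$ is not integrable. Otherwise $u=0$,
and $\rho$ has an atom there.

Let $\HH$ denote the open upper half-plane. For $w>0$, set
\begin{align*}
 F_w(\zeta)&=w\zeta+\int\frac{\rho(\mathrm ds)}{\zeta-s}
            =\zeta\bigl(w+K(1/\zeta)\bigr),\\
 v_w(u)&=\inf\left\{v\ge0:
   \int\frac{\rho(\mathrm ds)}{(u-s)^2+v^2}\le w\right\},\qquad
 \Omega_w=\{u+iv:v>v_w(u)\}.
\end{align*}
We use the following result of Biane~\cite[Lemmas~2--4]{Biane}: the function
$v_w$ is continuous, and $F_w$ maps $\Omega_w$ conformally onto $\HH$ and
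extends to a homeomorphism from $\overline{\Omega_w}$ onto $\HH\cup\R$. It is
stated there for the map $\zeta+t\int(\zeta-s)^{-1}\nu(\mathrm ds)$, where
$\nu$ is a probability measure and $t>0$. This map equals $F_w/w$ when
$\nu=\rho/\rho(\R)$ and $t=\rho(\R)/w$.

Let $\omega_w$ be the inverse homeomorphism. By \eqref{eq:divergence}, $v_w$ is
positive on $[a_-,a_+]$, so $\omega_w$ takes no value in this interval. In
particular, it does not vanish. We may therefore define
\[
 \Theta_Y(w,x)=\arg\omega_w(x)\in[0,\pi],\qquad x\in\R,
\]
and this angle is continuous in $x$.

\begin{lemma}\label{lem:angle}
Let $Y$ be admissible, $w>0$, and $x\in\R$.
\begin{enumerate}
\item For $0<\theta<\pi$, one has $\Theta_Y(w,x)=\theta$ if and only if the
equation
\begin{equation}\label{eq:root}
 K(z)+w=xz
\end{equation}
has a solution with $\arg z=\theta$.
\item One has $\Theta_Y(w,x)=0$ if and only if $F_w(u)\le x$ for some $u>a_+$.
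In this case $x>0$.
\item One has $\Theta_Y(w,x)=\pi$ if and only if $F_w(u)\ge x$ for some
$u<a_-$. In this case $x<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\HH$, the point $\zeta=1/\bar z$ has the same argument as $z$, and
\eqref{eq:root} is equivalent to $F_w(\zeta)=x$. Also,
\begin{equation}\label{eq:imF}
 \im F_w(\zeta)=\im\zeta
 \left(w-\int\frac{\rho(\mathrm ds)}{|\zeta-s|^2}\right).
\end{equation}
Hence any solution $\zeta\in\HH$ of $F_w(\zeta)=x$ lies on the graph of $v_w$,
and so equals $\omega_w(x)$. Conversely, $\omega_w(x)$ is such a solution
whenever it belongs to $\HH$. This gives part~(1).

If $\Theta_Y(w,x)=0$, then $u=\omega_w(x)$ is positive and lies outside
$[a_-,a_+]$. Thus $u>a_+$ and $x=F_w(u)>0$. Conversely, suppose that
$F_w(u)\le x$ for some $u>a_+$. Since $F_w(u)\to\infty$ as $u\to\infty$, the
equation $F_w=x$ has a largest solution $u_0>a_+$, and $F_w'(u_0)\ge0$. This
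inequality says that $\int(u_0-s)^{-2}\rho(\mathrm ds)\le w$. Therefore
$v_w(u_0)=0$ and $\omega_w(x)=u_0$. This proves part~(2), and part~(3) follows
by reflection.
\end{proof}

\begin{theorem}\label{thm:representation}
For every admissible $Y$ and every $x\in\R$,
\begin{equation}\label{eq:representation}
 \PP(Y>x)=\frac1\pi\int_0^\infty\Theta_Y(w,x)\exp(-w)\dd w.
\end{equation}
In particular, $Y$ has no atoms.
\end{theorem}

\begin{proof}
We show that the two sides of \eqref{eq:representation} produce the same
moments. Let
\[
 \xi(w,x)=\frac1\pi\Theta_Y(w,x)-\mathbf1_{\{x<0\}}.
\]
Taking $u=a_++1$ and $u=a_--1$ in Lemma~\ref{lem:angle}, we find a constant $C$
such that
\begin{equation}\label{eq:support}
 \xi(w,x)=0\qquad\text{for }|x|\ge C(1+w).
\end{equation}
The function $\xi$ is jointly measurable. To see this, note that for $x\in\HH$,
formula \eqref{eq:imF} shows that $\omega_w(x)$ is the only solution of $F_w=x$
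in $\HH$. It is a simple root, so it depends continuously on $w$. For real $x$,
the limit $\omega_w(x)=\lim_m\omega_w(x+i/m)$ is then measurable in $w$, and it
is continuous in $x$.

\medskip
\noindent\emph{Moments for fixed $w$.}
Near infinity, $F_w(\zeta)=w\zeta+O(1/\zeta)$ is univalent and has real Laurent
coefficients. Its local inverse preserves the upper half-plane, so it extends
$\omega_w$ analytically to the exterior of a disk, with
$\omega_w(\bar x)=\overline{\omega_w(x)}$. Take $N$ large, and let $\gamma$ be
the upper semicircle from $N$ to $-N$. The function $\log\omega_w$, with
imaginary part in $[0,\pi]$, is analytic on $\HH$ and continuous on
$\HH\cup\R$. For an integer $k\ge1$, Cauchy's theorem and integration by parts
along $\gamma$ give
\[
 \int_{-N}^Nkx^{k-1}\log\omega_w(x)\dd x
 =N^k\log\omega_w(N)-(-N)^k\log\omega_w(-N)
  +\int_\gamma x^k\frac{\omega_w'(x)}{\omega_w(x)}\dd x.
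\]
We take imaginary parts and use $\omega_w(-N)<0<\omega_w(N)$. The boundary term
$-\pi(-N)^k$ equals $\pi\int_{-N}^0kx^{k-1}\dd x$. By the symmetry of
$\omega_w$, it follows that
\begin{align}
 \int_\R kx^{k-1}\xi(w,x)\dd x
 &=\frac1{2\pi i}\oint_{|x|=N}x^k\frac{\omega_w'(x)}{\omega_w(x)}\dd x\notag\\
 &=\frac1{2\pi i}\oint F_w(\zeta)^k\,\frac{\mathrm d\zeta}\zeta
  =[z^k]\bigl(w+K(z)\bigr)^k.\label{eq:fixed-w}
\end{align}
Here the second contour is the image of the first under $\omega_w$, and
$[z^k]$ denotes the coefficient of $z^k$ in the Taylor series at zero.

\medskip
\noindent\emph{Integration in $w$.}
Let $H(x)=\int_0^\infty\xi(w,x)\exp(-w)\dd w$. Since $|\xi|\le1$,
\eqref{eq:support} shows that $H$ decays exponentially and that Fubini's
theorem applies to \eqref{eq:fixed-w}. Using $K(0)=0$, we obtain
\[
 \int_\R kx^{k-1}H(x)\dd x
 =[z^k]\sum_{j=0}^k\binom kj(k-j)!\,K(z)^j
 =k!\,[z^k]\exp K(z)=\E Y^k.
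\]
The function $\PP(Y>x)-\mathbf1_{\{x<0\}}$ also decays exponentially, and its
integral against $kx^{k-1}$ is also $\E Y^k$. The Fourier transform of the
difference of these two functions is analytic in a strip, and all its Taylor
coefficients at zero vanish. Hence \eqref{eq:representation} holds for almost
every $x$. Its right side is continuous by dominated convergence, and its left
side is right-continuous, so it holds everywhere.
\end{proof}

For example, if $Y=g$, then $\Theta_Y(w,x)=\arccos(x/\sqrt{2w})$ for
$|x|<\sqrt{2w}$, and \eqref{eq:representation} is the polar-coordinate formula
for the Gaussian tail.

\section{Gamma envelopes}\label{sec:envelope}

In this section $w>0$ and $0<\theta<\pi$ are fixed. We normalize the largest
coefficient by
\begin{equation}\label{eq:normalization}
 a_1=\max_ia_i=1,\qquad\text{and write }\alpha=\alpha_1.
\end{equation}
Starting from a solution of \eqref{eq:root} with argument $\theta$, we
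construct a Gamma variable, or a Gamma difference, whose equation has a
solution with the same $w$ and $\theta$.

We begin with a single Gamma variable. For $z=re^{i\theta}$ and real $s$, the
identity $e^{2i\theta}=2\cos\theta\,e^{i\theta}-1$ gives
\[
 \frac{z^2}{1-sz}=\frac{r^2}{|1-sz|^2}
 \bigl(-1+(2\cos\theta-sr)e^{i\theta}\bigr).
\]
The numbers $1$ and $e^{i\theta}$ are linearly independent over $\R$. By
\eqref{eq:K-rho}, equation \eqref{eq:root} is therefore equivalent to the pair
\begin{equation}\label{eq:real-pair}
 w=\int\frac{r^2}{|1-sz|^2}\,\rho(\mathrm ds),\qquad
 xr=\int(2\cos\theta-sr)\frac{r^2}{|1-sz|^2}\,\rho(\mathrm ds).
\end{equation}
The variable $\Gamma_1-\alpha$ corresponds to
$\rho_0(\mathrm ds)=\alpha s\mathbf1_{[0,1]}(s)\dd s$. For this measure, the
two integrals in \eqref{eq:real-pair} are
\[
 L(r)=\alpha\int_0^r\frac{t\dd t}{|1-te^{i\theta}|^2},\qquad
 J(r)=\int_0^r(2\cos\theta-t)L'(t)\dd t.
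\]
The function $L$ increases from zero to infinity, and $L'(r)>0$ for $r>0$. Let
$r_*$ be the solution of $L(r_*)=w$, and put
\[
 x_w(\theta)=J(r_*)/r_*.
\]
Then, for $\Gamma_1-\alpha$, equation \eqref{eq:root} has a solution of
argument $\theta$ precisely when $x=x_w(\theta)$. The solution is
$r_*e^{i\theta}$. By the implicit function theorem, $r_*$ and $x_w$ are smooth
functions of $\theta$.

\begin{theorem}\label{thm:one-gamma}
Let $Y$ be admissible, and assume \eqref{eq:normalization} and
$\rho\ne\rho_0$. If $x\ge0$ and $\Theta_Y(w,x)=\theta$, then $x_w(\theta)<x$.
\end{theorem}

\begin{proof}
Let $z=re^{i\theta}$ solve \eqref{eq:root}. The measure $\rho-\rho_0$ is
positive, nonzero, and supported in $(-\infty,1]$. The first equation in
\eqref{eq:real-pair} gives $w>L(r)$, and hence $r_*>r$. Since
$2\cos\theta-sr\ge2\cos\theta-r$ on the support, the two equations together
give
\[
 xr-J(r)\ge(2\cos\theta-r)\bigl(w-L(r)\bigr).
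\]
On the other hand, the curve $(L,J)$ is strictly concave, so its chord lies
below its initial tangent. Explicitly,
\[
 J(r_*)-J(r)=\int_r^{r_*}(2\cos\theta-t)L'(t)\dd t
 <(2\cos\theta-r)\bigl(w-L(r)\bigr).
\]
Consequently $J(r_*)<xr\le xr_*$, where the last step uses $x\ge0$.
\end{proof}

We turn to the event $\sum_ia_i\Gamma_i>0$. It is the event $Y>x$ for
\begin{equation}\label{eq:homogeneous-level}
 Y=\sum_{i=1}^na_i(\Gamma_i-\alpha_i),\qquad x=-\sum_{i=1}^n\alpha_ia_i,
\end{equation}
and for this choice \eqref{eq:root} reads
\begin{equation}\label{eq:homogeneous}
 \sum_{i=1}^n\alpha_i\log(1-a_iz)=w.
\end{equation}
Let $\arg z=\theta$ and $\zeta=1/\bar z$. Attach to each coefficient the angle
$\psi_i=\arg(\zeta-a_i)\in(0,\pi)$. Then
\begin{equation}\label{eq:angles}
 a_i=(\im\zeta)(\cot\theta-\cot\psi_i),\qquad
 1-a_iz=\frac{\sin\theta}{\sin\psi_i}\,e^{i(\theta-\psi_i)}.
\end{equation}
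In terms of the strictly convex function $\varphi=-\log\sin$ on $(0,\pi)$,
equation \eqref{eq:homogeneous} is equivalent to
\begin{equation}\label{eq:angle-moments}
 \sum_{i=1}^n\alpha_i(\psi_i-\theta)=0,\qquad
 \sum_{i=1}^n\alpha_i\bigl(\varphi(\psi_i)-\varphi(\theta)\bigr)=w.
\end{equation}

Suppose that $n\ge2$. Put $\beta=\sum_{i\ge2}\alpha_i$ and
$\Gamma'=\sum_{i\ge2}\Gamma_i$. For the Gamma difference
$\Gamma_1-\kappa\Gamma'$ with $\kappa>0$, equation \eqref{eq:homogeneous}
becomes
\begin{equation}\label{eq:two-gamma}
 \alpha\log(1-z)+\beta\log(1+\kappa z)=w.
\end{equation}
The coefficients $1$ and $-\kappa$ have angles $\psi_+>\theta>\psi_-$. The
first condition in \eqref{eq:angle-moments} says that
\[
 \psi_+=\theta+\beta\tau,\qquad\psi_-=\theta-\alpha\tau,\qquad
 0<\tau<\min\{(\pi-\theta)/\beta,\ \theta/\alpha\}.
\]
The second says that $\Phi(\tau)=w$, where
\[
 \Phi(\tau)=\alpha\varphi(\theta+\beta\tau)+\beta\varphi(\theta-\alpha\tau)
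 -(\alpha+\beta)\varphi(\theta).
\]
On the indicated interval, $\Phi'=\alpha\beta(\cot\psi_--\cot\psi_+)>0$, and
$\Phi$ increases from zero to infinity. Hence $\Phi(\tau)=w$ has exactly one
solution. From now on, $\psi_\pm$ are the angles given by this solution, and we
put
\[
 \kappa_w(\theta)=\frac{\cot\psi_--\cot\theta}{\cot\theta-\cot\psi_+}>0.
\]
By \eqref{eq:angles}, equation \eqref{eq:two-gamma} has a solution of argument
$\theta$ precisely when $\kappa=\kappa_w(\theta)$. The solution is determined
by $(\im\zeta)(\cot\theta-\cot\psi_+)=1$. Both this solution and $\kappa_w$ are
smooth functions of $\theta$, again by the implicit function theorem.

\begin{theorem}\label{thm:two-gamma}
Let $Y$ and $x$ be given by \eqref{eq:homogeneous-level}. Assume
\eqref{eq:normalization}, that $x\ge0$, and that $a_2,\ldots,a_n$ are not all
equal. Put $\kappa=-\beta^{-1}\sum_{i\ge2}\alpha_ia_i$. If
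$\Theta_Y(w,x)=\theta$, then $\kappa_w(\theta)<\kappa$.
\end{theorem}

\begin{proof}
Let $z$ solve \eqref{eq:homogeneous} with $\arg z=\theta$. By
\eqref{eq:angles}, $\psi_1$ is the largest of the angles $\psi_i$, and
$\psi_1>\theta$. By \eqref{eq:angle-moments} and the choice of $\psi_\pm$, the
measures
\[
 \nu=\sum_{i=1}^n\alpha_i\delta_{\psi_i},\qquad
 \nu_*=\alpha\delta_{\psi_+}+\beta\delta_{\psi_-}
\]
give the same integral to each of the three functions $1$, $\psi$, and
$\varphi(\psi)$.

\medskip
\noindent\emph{The position of the upper atom.}
Let $\tau_0=(\psi_1-\theta)/\beta$. Then $\theta+\beta\tau_0=\psi_1$, and
$\theta-\alpha\tau_0=\beta^{-1}\sum_{i\ge2}\alpha_i\psi_i\in(0,\pi)$. The
angles $\psi_2,\ldots,\psi_n$ are not all equal, so Jensen's inequality and
\eqref{eq:angle-moments} give $\Phi(\tau_0)<w$. Since $\Phi$ is increasing,
\begin{equation}\label{eq:upper-atom}
 \psi_+>\psi_1=\max_i\psi_i.
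\end{equation}

\medskip
\noindent\emph{Comparison of cotangents.}
Define
\[
 h(\psi)=\int_{\psi_-}^{\psi}(\cot\psi_--\cot t)(\cot t-m)\dd t,
\]
where $m$ is chosen so that $h(\psi_+)=0$. The first factor in the integrand is
positive on $(\psi_-,\psi_+)$. Thus $m$ is a weighted average of $\cot$ over
that interval, and $m=\cot\psi_0$ for some $\psi_-<\psi_0<\psi_+$. It follows
that $h$ is strictly decreasing on $(0,\psi_-)$, strictly increasing on
$(\psi_-,\psi_0)$, and strictly decreasing on $(\psi_0,\psi_+)$. As
$h(\psi_\pm)=0$, we have $h>0$ on $(0,\psi_+)\setminus\{\psi_-\}$.

Since $\cot'=-1-\cot^2$ and $\varphi'=-\cot$, the function $h-\cot$ is a linear
combination of $1$, $\psi$, and $\varphi$. By \eqref{eq:upper-atom}, all atoms
of $\nu$ lie in $(0,\psi_+)$, and there are at least two of them. Therefore
\begin{equation}\label{eq:cot}
 \int\cot\dd\nu-\int\cot\dd\nu_*=\int h\dd\nu-\int h\dd\nu_*
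 =\int h\dd\nu>0.
\end{equation}

\medskip
\noindent\emph{Return to the coefficients.}
Let $S=\int(\cot\psi-\cot\theta)\,\nu(\mathrm d\psi)$, and define $S_*$ in the
same way from $\nu_*$. Formula \eqref{eq:angles} with $a_1=1$, and the
definition of $\kappa_w$, give
\[
 \beta\kappa-\alpha=x=\frac S{\cot\theta-\cot\psi_1},\qquad
 \beta\kappa_w(\theta)-\alpha=\frac{S_*}{\cot\theta-\cot\psi_+}.
\]
Both denominators are positive, and the second is the larger by
\eqref{eq:upper-atom}. We have $S\ge0$ because $x\ge0$, and $S_*<S$ by
\eqref{eq:cot}. Hence the second quotient is smaller than the first.
\end{proof}

\section{Scalar comparison}\label{sec:scalar}

The two theorems above compare parameters at a common angle. To apply
\eqref{eq:representation}, we must compare angles at a common parameter. This
requires one property of the scalar families.

\begin{lemma}\label{lem:monotone}
For all $\alpha,\beta,w>0$, the functions $x_w$ and $\kappa_w$ are strictly
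decreasing on $(0,\pi)$.
\end{lemma}

\begin{proof}
In each case, let $z=z(\theta)$ be the smooth solution found in
Section~\ref{sec:envelope}. Since $\arg z=\theta$, we have $\im(z'/z)=1$.
Differentiating $\alpha(-z-\log(1-z))+w=x_wz$ in the first case, and
\eqref{eq:two-gamma} in the second, gives respectively
\[
 \left(\frac{\alpha z}{1-z}-x_w\right)\frac{z'}z=x_w',\qquad
 \left(\alpha\,\frac{1+\kappa_wz}{1-z}-\beta\kappa_w\right)\frac{z'}z
 =\beta\kappa_w'.
\]
Both expressions in parentheses lie in $\HH$, so their reciprocals have
negative imaginary parts. Dividing by them and taking imaginary parts shows
that $x_w'<0$ and $\kappa_w'<0$.
\end{proof}

\begin{theorem}\label{thm:comparison}
The following statements hold.
\begin{enumerate}
\item If $Y$ is admissible and $a_1=\max_ia_i=1$, then, for every $x\ge0$,
\[
 \PP(Y>x)\ge\PP(\Gamma_1-\alpha_1>x).
\]
Equality holds exactly when $a_i=0$ for all $i\ge2$ and $c_i=0$ for all $i$.
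\item If $a_1=\max_ia_i=1$ and $\sum_i\alpha_ia_i\le0$, then
\[
 \PP\Bigl(\sum_{i=1}^na_i\Gamma_i>0\Bigr)\ge\PP(\Gamma_1-\kappa\Gamma'>0),
 \qquad\kappa=-\frac1\beta\sum_{i\ge2}\alpha_ia_i.
\]
Equality holds exactly when $a_2=\cdots=a_n$.
\item If $Y$ is admissible and $a_i\le0$ for all $i$, then $\PP(Y>0)\ge1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove parts~(1) and~(2) together. In part~(1), let $Z=\Gamma_1-\alpha$. In
part~(2), take $Y$ and $x$ from \eqref{eq:homogeneous-level}, and let
$Z=(\Gamma_1-\alpha)-\kappa(\Gamma'-\beta)$. Here $x=\beta\kappa-\alpha\ge0$,
so $\kappa>0$. In both parts the assertion is $\PP(Y>x)\ge\PP(Z>x)$. In the
stated equality cases, $Y$ and $Z$ have the same law. We exclude those cases
and prove strict inequality.

Fix $w>0$, and write $\theta=\Theta_Y(w,x)$ and $\theta_*=\Theta_Z(w,x)$.
Neither angle equals $\pi$, by Lemma~\ref{lem:angle}(3).

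Suppose first that $\theta=0$. The functions \eqref{eq:K} of the two variables
satisfy $K_Z(z)\le K_Y(z)$ for $0<z<1$. In part~(1) this follows from
\eqref{eq:K-rho} and $\rho_0\le\rho$. In part~(2) it is Jensen's inequality for
the convex function $a\mapsto-az-\log(1-az)$. Thus, on $(1,\infty)$, the
function $F_w$ of $Z$ is at most that of $Y$. Both variables have $a_+=1$, so
Lemma~\ref{lem:angle}(2) gives $\theta_*=0$.

Suppose next that $\theta>0$. We claim that $\theta_*<\theta$, and we may
assume that $\theta_*>0$. Lemma~\ref{lem:angle}(1), together with
Theorem~\ref{thm:one-gamma} in part~(1) and Theorem~\ref{thm:two-gamma} in
part~(2), gives respectively
\[
 x_w(\theta_*)=x>x_w(\theta),\qquad
 \kappa_w(\theta_*)=\kappa>\kappa_w(\theta).
\]
The claim now follows from Lemma~\ref{lem:monotone}.

We have shown that $\theta_*\le\theta$ for every $w$.
Theorem~\ref{thm:representation} yields $\PP(Y>x)\ge\PP(Z>x)>0$. In particular,
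$\theta>0$ for a set of $w$ of positive measure. On that set
$\theta_*<\theta$, so the inequality is strict.

For part~(3), Lemma~\ref{lem:angle} shows that $\theta=\Theta_Y(w,0)$ lies in
$(0,\pi)$. The measure $\rho$ is supported in $(-\infty,0]$, so the second
equation in \eqref{eq:real-pair}, with $x=0$, forces $\cos\theta\le0$. Hence
$\theta\ge\pi/2$ for every $w$, and \eqref{eq:representation} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\lambda=0$, then \eqref{eq:gaussian-parameters} and
Theorem~\ref{thm:comparison}(3) show that the left side of \eqref{eq:main} is
at least $1/2$, which exceeds the right side.

If $\lambda>0$, order the eigenvalues so that $\lambda_1=\lambda$. The variable
$Y=(f(G)-\E f(G))/(2\lambda)$ is admissible with $\alpha_i=1/2$,
$a_i=\lambda_i/\lambda$, and $c_i=q_i^2/(8\lambda^2)$. Since $2\Gamma_1$ has
the law of $g^2$, Theorem~\ref{thm:comparison}(1) gives
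\[
 \PP(Y>t/2)\ge\PP(\Gamma_1-1/2>t/2)=\PP(g^2>1+t).
\]
Equality holds exactly when $q=0$ and $\lambda_i=0$ for all $i\ge2$. This
proves \eqref{eq:main} and its equality cases. Finally, $f(G)$ has no atoms, so
\eqref{eq:two-sided} follows by applying the case $t=0$ to $f$ and to $-f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
Let $y=\mu+s(d_1-\mu)$, so that $\mu\le y<d_1$, and put
$a_i=(d_i-y)/(d_1-y)$. These coefficients satisfy the assumptions of
Theorem~\ref{thm:comparison}(2), and $\sum_id_iD_i>y$ is equivalent to
$\sum_ia_i\Gamma_i>0$. Let $\bar d=\beta^{-1}\sum_{i\ge2}\alpha_id_i<d_1$. The
event $\Gamma_1-\kappa\Gamma'>0$ is then the event $d_1D_1+\bar d(1-D_1)>y$.
Since $\mu=pd_1+(1-p)\bar d$, we have
\[
 y=\bar d+(d_1-\bar d)\bigl(p+s(1-p)\bigr).
\]
The last event is therefore $D_1>p+s(1-p)$. The inequality and its equality
cases follow from Theorem~\ref{thm:comparison}(2).
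\end{proof}

We close with two consequences. The first computes the half-space depth of the
mean of an arbitrary Dirichlet distribution.

\begin{corollary}\label{cor:depth}
Let $n\ge2$, and let $k$ be an index for which $\alpha_k$ is smallest. Then
\[
 \min_d\,\PP\Bigl(\sum_{i=1}^nd_i(D_i-\E D_i)>0\Bigr)=\PP(D_k>\E D_k),
\]
where the minimum is over all nonconstant vectors $d\in\R^n$.
\end{corollary}

\begin{proof}
Let $d_j=\max_id_i$. If $\alpha_j>\alpha_k$, write $\Gamma_j$ as a sum of two
independent Gamma variables with shapes $\alpha_k$ and $\alpha_j-\alpha_k$, and
give both the coefficient $d_j$. This changes neither the law of
$\sum_id_iD_i$ nor the sum of the shapes. In either case, a coordinate of shape
$\alpha_k$ now carries the largest coefficient, and
Theorem~\ref{thm:dirichlet} with $s=0$ gives the lower bound. It is attained by
the $k$th coordinate vector.
\end{proof}

When all $\alpha_i$ equal one, this minimum is $(1-1/n)^{n-1}$, which is
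Gr\"unbaum's constant in dimension $n-1$. The second consequence supplies the
bound on median bias needed for the convex-hull confidence intervals of
Kuchibhotla, Balakrishnan, and Wasserman~\cite{HulC}.

\begin{corollary}\label{cor:interval}
Let $T_1,\ldots,T_8$ be independent copies of an unbiased estimator of a real
parameter $\eta$. Suppose that the estimator is a polynomial of degree at most
two in a Gaussian vector with any dimension, mean, and covariance. Then
\[
 \PP\bigl(\min_jT_j\le\eta\le\max_jT_j\bigr)>0.95.
\]
\end{corollary}

\begin{proof}
There is nothing to prove if $T_1$ is constant. Otherwise $T_1$ has the law of
$f(G)$ for some $f$ as in Theorem~\ref{thm:main}. The interval misses $\eta$
with probability $u^8+(1-u)^8$, where $u=\PP(T_1>\eta)$. By
\eqref{eq:two-sided} and convexity, this is at most $0.683^8+0.317^8<0.05$.
\end{proof}

\end{document}
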